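\documentclass{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\SetKwInput{KwData}{Input}
\SetKwInput{KwResult}{Output}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Int}{\mathrm{Int}}

\title{Computing the Real Points of Given Local Dimension:\\ Optimal Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S\subset\RR^n$ be a semi-algebraic set defined by $s$ polynomials of
degree at most $d$. We study the locus where $S$ has local dimension $k$; for
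$k=0$, this is the set of isolated points. We give a deterministic algorithm
which finds a point in every connected component of this locus in time
$(sd)^{O((k+1)(n-k))}$, and we prove that the exponent is optimal. For real
algebraic sets of large degree, the largest number of components of the locus
is $d^{k(n-k)+O(n)}$. Under the Exponential Time Hypothesis, even deciding
whether the locus is empty requires time $d^{\Omega(k(n-k))}$. In particular,
testing whether a real quartic hypersurface is equidimensional then has
complexity $2^{\Theta(n^2)}$, whereas equidimensional decomposition over $\CC$
has an exponent linear in $n$. Under the same hypothesis, we show that the
product of the block sizes, which is the exponent in the decision algorithms of
Renegar and of Basu, Pollack and Roy for the theory of the reals, is
unavoidable for every number of quantifier blocks.
\end{abstract}

\section{Introduction}

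We write $B(x,r)$ for the open Euclidean ball with center $x$ and radius $r$.
Let $S\subset\RR^n$ be a semi-algebraic set. Its \emph{local dimension}
$\dim_xS$ at $x\in S$ is the dimension of $S\cap B(x,r)$ for small $r>0$. Put
\[
S^{[k]}=\{x\in S\mid \dim_xS=k\}.
\]
This set is semi-algebraic, and $S^{[0]}$ is the set of isolated points of $S$.
We call $S$ \emph{equidimensional} if $S=S^{[k]}$ for some $k$. Our problem is
to decide whether $S^{[k]}$ is empty, and to find a point in each of its
connected components.

\paragraph*{Motivation}
If $S$ is the configuration space of a mechanism, then $S^{[0]}$ consists of
the rigid configurations, and $S^{[k]}$ of those with exactly $k$ degrees of
freedom. Le, Safey El Din and de Wolff~\cite{LSW20} raised the problem of
computing $S^{[0]}$ for this reason. Quantifier elimination solves it with an
exponent quadratic in $n$, because the sizes of successive quantifier blocks
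get multiplied, and their aim was to avoid this multiplication by geometric
means. This leads to two questions. What is the true cost of finding the
configurations of a given mobility? And is the multiplication of block sizes a
defect of the known algorithms, or is it inherent?

\paragraph*{State-of-the-art}
Suppose that $S$ is defined by $s$ polynomials of degree at most $d$. For
hypersurfaces, the probabilistic algorithm of~\cite{LSW20} computes $S^{[0]}$
with $(nd)^{O(n\log n)}$ operations, and Le~\cite{Le21} later lowered the
exponent to $O(n)$. The dimension $k$ of $S$ can be found with
$(sd)^{O((k+1)(n-k+1))}$ operations~\cite{Koi99,Vor99,BPR04}; see~\cite{LS21}
for a practical method. These dimension algorithms only see the
top-dimensional part of $S$. Vorobjov~\cite{Vor99} computes the local dimension
at a given point, with an exponent that is cubic in $n$ in the worst case. For
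$k$ near $n/2$, the natural first-order sentences for $S^{[k]}\neq\emptyset$
have at least three blocks whose sizes are of order $n$, so they also lead to
an exponent that is at least cubic. Over $\CC$, the whole equidimensional
decomposition is computed probabilistically with $s^{O(1)}d^{O(n)}$
operations~\cite{Lec03}; see also~\cite{Koi00,BS26} on complex local dimension.

A sentence with $\omega$ alternating blocks of $k_1,\dots,k_\omega$ real
variables can be decided with
\begin{equation}\label{eq:renegar}
s^{(k_1+1)\cdots(k_\omega+1)}\,d^{O(k_1)\cdots O(k_\omega)}
\end{equation}
operations. This is the refinement by Basu, Pollack and Roy~\cite{BPR96} of a
theorem of Renegar~\cite{Ren92}. The lower bounds for quantifier elimination
in~\cite{DH88,Wei88} come from the size of the output, so they do not apply to
decision. The bound of~\cite{FR74} needs an unbounded number of blocks. The
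results on complexity classes in~\cite{SS22,Mei26} allow polynomial changes in
the number of variables, so they cannot distinguish $k_1k_2$ from $k_1+k_2$. We
know of no earlier lower bound for decision with the shape
of~\eqref{eq:renegar}.

\paragraph*{Main results}
Polynomials are given as lists of monomials, and $L$ denotes the bit length of
the input. Each coordinate of an output point is given by an integer polynomial
and an isolating interval.

\begin{theorem}\label{thm:algo}
Let $S\subset\RR^n$ be given by a quantifier-free formula in $s$ integer
polynomials of degree at most $d$, where $d\ge2$, and let $0\le k<n$. A finite
subset of $S^{[k]}$ meeting every connected component of $S^{[k]}$ can be
computed deterministically with $L^{O(1)}(sd)^{O((k+1)(n-k))}$ bit operations.
\end{theorem}

The next two theorems show that this exponent is the right one. Let
$\beta(n,k,d)$ be the largest number of connected components of $V^{[k]}$, over
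all real algebraic sets $V\subset\RR^n$ defined by polynomials of degree at
most $d$. Although $V$ itself has only $O(d)^n$ components, $\beta(n,k,d)$ is
far larger.

\begin{theorem}\label{thm:count}
For $1\le k\le n-2$ and $d\ge 8k$,
\[
(2k)^{-k}\,\lfloor d/4\rfloor^{k(n-k)}\ \le\ \beta(n,k,d)\ \le\
6\cdot 8^k\binom nk(2d)^{k(n-k)+n}.
\]
The upper bound holds for all $0\le k<n$ and $d\ge1$.
\end{theorem}

By the sparsification lemma~\cite{IPZ01}, the Exponential Time Hypothesis (ETH)
is equivalent to the following statement: for some $\gamma_0>0$, satisfiability
of 3-CNF formulas with $M$ clauses cannot be decided in time
$O(2^{\gamma_0M})$.

\begin{theorem}\label{thm:hard}
There is an absolute constant $c>0$ with the following properties. Let $d\ge4$,
$n-k\ge120$ and $1\le k\le(n-k)\sqrt d$.
\begin{enumerate}[(i)]
\item We have $\beta(n,k,d)\ge d^{\,ck(n-k)}$.
\item From a 3-CNF formula with at most $ck(n-k)\log_2d$ clauses one can
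compute, in time polynomial in $n$ and $d$, a polynomial
$f\in\ZZ[x_1,\dots,x_n]$ of degree at most $d$ whose real zero set $V$ has
$V^{[k]}\ne\emptyset$ if and only if the formula is satisfiable.
\end{enumerate}
Consequently, under ETH there is $\delta>0$ such that no algorithm decides
whether $V^{[k]}=\emptyset$ for hypersurfaces in time
$L^{O(1)}d^{\,\delta k(n-k)}$. This holds even when $d\ge4$ is fixed and $k\ge1$
is either fixed or equal to $\lfloor n/2\rfloor$.
\end{theorem}

The condition $k\le(n-k)\sqrt d$ holds whenever $k\le n/2$ or $d\ge n^2$. When
$k=0$ or $n-k<120$, the exponent in Theorem~\ref{thm:algo} is just $O(n)$. The
proof also shows that, under ETH, testing whether a real quartic hypersurface
is equidimensional has complexity $L^{O(1)}2^{\Theta(n^2)}$.

Our last theorem answers the second question.

\begin{theorem}\label{thm:blocks}
Under ETH there is $\delta>0$ with the following property. Fix $\omega\ge2$ and
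$k_1,\dots,k_\omega\ge2$, with $k_2\ge6$ and
$\kappa=(k_1-1)\cdots(k_\omega-1)\ge1/\delta$. Then no algorithm decides the
sentences over $\RR$ with these block sizes in time $O(L^{\delta\kappa})$. This
holds for sentences with linear polynomials only, and also for sentences with
$O(\log d)$ polynomials of degree at most $d$.
\end{theorem}

Thus the product is needed in both exponents of~\eqref{eq:renegar}. The
decision problems above lie in PSPACE, so some complexity hypothesis is to be
expected in Theorems~\ref{thm:hard} and~\ref{thm:blocks}. Under the randomized
form of ETH, the same bounds hold for probabilistic algorithms. The bounds on
$\beta$ are unconditional.

Here are the ideas. A generic point of $S^{[k]}$ is isolated in a fiber of a
projection to $k$ coordinates. As in~\cite{LSW20}, isolated points are
approached by the critical points of a deformation. We use these to give every
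isolated point a \emph{name} made of three real numbers. Quantifying over names
instead of points removes one large block of variables, and this gives
Theorem~\ref{thm:algo}.

For the lower bounds we attach a cone to a $k$-dimensional set $X$. The local
dimension stays equal to $k$ exactly where the cone does not touch $X$. Each
coordinate on $X$ stores about $(n-k)\log d$ bits. The variables of the cone
select a clause and read three of these bits, and the cone touches $X$ where
the clause is violated.

\paragraph*{Structure of the paper}
Section~\ref{sec:geo} contains the geometric results and the upper bound in
Theorem~\ref{thm:count}. Section~\ref{sec:algo} gives the algorithm, and
Section~\ref{sec:cost} bounds its cost. All lower bounds are proved in
Section~\ref{sec:lower}.

\section{The geometry of the problem}\label{sec:geo}

Throughout, $m=n-k\ge1$. We use the basic properties of semi-algebraic sets and
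their dimension from~\cite[Chapter 2]{BCR}.

\subsection{Reduction to fibers}

A \emph{splitting} is a choice of $k$ of the $n$ coordinates. Given one, we
write $x=(t,y)\in\RR^k\times\RR^m$ and $S_t=\{y\mid(t,y)\in S\}$. A
\emph{sheet} of $S$ is an open subset of $S$ which, for some splitting, is the
graph of a continuous semi-algebraic map from a non-empty open subset of
$\RR^k$ to $\RR^m$. A sheet is contained in $S^{[k]}$, and each of its points
is isolated in its fiber.

\begin{lemma}\label{lem:sheet}
Every connected component $\cC$ of $S^{[k]}$ contains a sheet.
\end{lemma}
\begin{proof}
Since $\cC$ is open in $S^{[k]}$, there is a ball $B$ centered on $\cC$ with
$\dim(S\cap B)=k$ and $S^{[k]}\cap B\subset\cC$. Partition $S\cap B$ into
finitely many Nash submanifolds $M_1,M_2,\dots$ with $\dim M_1=k$. For
$i\ne1$, the set $M_1\cap\overline{M_i}$ lies in $\overline{M_i}\setminus M_i$,
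which has dimension less than $k$. So $S$ coincides with $M_1$ near some point
of $M_1$. By the implicit function theorem, a small neighborhood of that point
in $S$ is a sheet. It lies in $S^{[k]}\cap B\subset\cC$.
\end{proof}

\subsection{Candidates and names for isolated points}\label{ssec:names}

Let $P_1,\dots,P_s$ be the polynomials in the formula defining $S$. A
\emph{zero pattern} is a set of the form $\{j\mid P_j(x)=0\}$ with
$x\in\RR^n$. A \emph{chart} consists of a splitting, a zero pattern $I$, and an
integer $\lambda$ with $0\le\lambda\le m(2d+1)^{2m}$. For a given chart and
$w\in\RR^m$, put
\[
F_\eps(t,w)=\sum_{j\in I}P_j(t,w)^2+\eps\sum_{i=1}^mw_i^{2d+2},\qquad
G(t,\eps,u,w)=\|\nabla_wF_\eps\|^2+\Bigl(\sum_{i=1}^m\lambda^{i-1}w_i-u\Bigr)^2 .
\]
The deformation and the separating linear form are the usual ones of the
critical point method~\cite{Ren92,BPR}. For $r>0$, let
\[
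Y(t,\eps,u,r)=\{y\in S_t\mid \exists w\ \ G(t,\eps,u,w)=0,\ \|y-w\|<r\}.
\]
Write $\theta=(\eps,u,r)$. Let $A\subset\RR^k\times\RR^3$ be the set of pairs
$(t,\theta)$ such that $r>0$, the set $Y(t,\eps,u,r)$ is non-empty, and the set
$Y(t,\eps,u,2r)$ has at most one point. For $(t,\theta)\in A$ both sets consist
of the same point. We denote it by $\phi(t,\theta)$ and call $\theta$ a
\emph{name} for it.

\begin{lemma}\label{lem:names}
\begin{enumerate}[(a)]
\item If $(t,\theta)\in A$ and $y=\phi(t,\theta)$, then $S_t\cap B(y,r)=\{y\}$.
\item Fix a splitting. If $y$ is isolated in $S_t$, then for some chart with
this splitting there is $\theta$ with $(t,\theta)\in A$ and $\phi(t,\theta)=y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) There is a zero $w$ of $G$ with $\|y-w\|<r$. Then $B(y,r)\subset B(w,2r)$,
so $S_t\cap B(y,r)\subset Y(t,\eps,u,2r)=\{y\}$.

(b) Let $I$ be the zero pattern of $(t,y)$. Choose $r>0$ so that
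$S_t\cap B(y,3r)=\{y\}$ and each $P_j(t,\cdot)$ with $j\notin I$ has constant
sign on $B(y,3r)$. A zero of $F_0(t,\cdot)$ in this ball gives the same signs
to all the $P_j$ as $y$ does. It therefore lies in $S_t$, and equals $y$. Hence
$F_0(t,\cdot)$ has a positive minimum on the boundary of $B(y,r)$. For small
$\eps>0$, the value $F_\eps(t,y)$ is below this minimum. Since $F_\eps\ge F_0$,
the function $F_\eps(t,\cdot)$ then has a critical point $w\in B(y,r)$.

The leading forms of its partial derivatives are non-zero multiples of the
$w_i^{2d+1}$. By B\'ezout's theorem it has at most $(2d+1)^m$ critical points.
Two distinct points give the same value to $\sum\lambda^{i-1}w_i$ for at most
$m-1$ values of $\lambda$. So some $\lambda$ in the allowed range separates all
the critical points. Let $u$ be the value of this linear form at $w$. Then $w$
is the only zero of $G(t,\eps,u,\cdot)$. The claim follows from $y\in B(w,r)$
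and $B(w,2r)\subset B(y,3r)$.
\end{proof}

\subsection{Identification of points of local dimension $k$}\label{ssec:ident}

A point which is isolated in its fiber need not lie in $S^{[k]}$, since nearby
fibers may have larger dimension. We rule this out by letting names vary
continuously with $t$. For $1\le i\le m$, let
\[
\Gamma_i=\{(t,\theta,v)\in A\times\RR\mid v=\phi_i(t,\theta)\}\subset\RR^{k+4}.
\]
An \emph{adapted decomposition} for the chart consists of partitions of the
spaces $\RR^{k+j}$, $0\le j\le4$, into \emph{cells of level $j$}, with the
following properties.
\begin{itemize}
\item The cells of level $0$ are the connected components of the realizable
sign conditions of a finite family $\cQ_0$ of non-zero polynomials in $t$.
\item Over each cell of level $j<4$, the cells of level $j+1$ are the graphs of
finitely many continuous semi-algebraic functions $\xi_1<\xi_2<\cdots$, and the
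open bands into which these graphs cut the cylinder.
\item Each $\Gamma_i$ is a union of cells of level $4$.
\end{itemize}
All cells are connected. The set $A$, being the projection of $\Gamma_1$, is a
union of cells of level $3$. Call such a cell $C\subset A$ \emph{good} if no
member of $\cQ_0$ vanishes on it. Its \emph{image} is
$\{(t,\phi(t,\theta))\mid(t,\theta)\in C\}$.

\begin{proposition}\label{prop:main}
Choose an adapted decomposition for every chart. The image of each good cell is
a connected subset of $S^{[k]}$, and each connected component of $S^{[k]}$
contains such an image.
\end{proposition}
\begin{proof}
Let $C$ be a good cell. The set $\Gamma_i$ has exactly one point over each
point of $C$, so over $C$ it is one of the graphs of the decomposition. Thus
$\phi$ is continuous on $C$, and the image of $C$ is connected.

Let $(t_0,\theta_0)\in C$. The cell of level $0$ containing $t_0$ is open. On a
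small ball $U$ around $t_0$ there is a continuous semi-algebraic map
$t\mapsto\theta(t)$ with $\theta(t_0)=\theta_0$ and $(t,\theta(t))\in C$.
Indeed, at each of the three levels we follow the graph if the cell is a graph,
and keep the coordinate constant if it is a band. Put $y(t)=\phi(t,\theta(t))$,
and let $r(t)>0$ be the last coordinate of $\theta(t)$. By
Lemma~\ref{lem:names}(a), the open set
$\{(t,y)\mid t\in U,\ \|y-y(t)\|<r(t)\}$ meets $S$ exactly in the graph of
$y(\cdot)$. This graph is a sheet, so $(t_0,\phi(t_0,\theta_0))\in S^{[k]}$.

Now let $\cC$ be a connected component of $S^{[k]}$, and take a sheet in $\cC$
by Lemma~\ref{lem:sheet}. There are finitely many charts with the splitting of
this sheet. So the sheet has a point $(t,y)$ such that no member of any of
their families $\cQ_0$ vanishes at $t$. By Lemma~\ref{lem:names}(b), we have
$y=\phi(t,\theta)$ in one of these charts. The cell containing $(t,\theta)$ is
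good. Its image meets $\cC$, and hence lies in $\cC$.
\end{proof}

\subsection{The number of components}

We now prove the upper bound in Theorem~\ref{thm:count}. Let $V\subset\RR^n$ be
defined by equations of degree at most $d$, and let $F$ be the sum of their
squares. Lairez and Safey El Din~\cite[Lemma 2.4 and Theorem 2.5]{LS21}
combined tubes and fundamental classes to control the dimension of the fibers
over a line. We apply their argument to each component of a fiber, over a base
of any dimension.

\begin{lemma}\label{lem:point}
A contractible connected component $Z'$ of a compact real algebraic set $Z$ is
a point.
\end{lemma}
\begin{proof}
Let $p=\dim Z'$. The real Zariski closure of $Z'$ has dimension $p$ and lies in
$Z$. So it is compact, and $Z'$ is one of its components. The sum of the
$p$-simplices in a triangulation of this closure is a cycle modulo
$2$~\cite[Proposition 11.3.1]{BCR}. The part of this cycle in $Z'$ shows that
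$H_p(Z';\ZZ/2)\ne0$. Hence $p=0$.
\end{proof}

\begin{proposition}\label{prop:cover}
Fix a splitting and $R>0$. There is a non-zero $\Delta\in\RR[t]$ of degree at
most $4(2d)^{m+1}$ such that
\[
J=\{(t,y)\mid\Delta(t)\ne0,\ \|y\|<R,\ y\text{ is isolated in }V_t\}
\]
is contained in $V^{[k]}$ and is a covering space of $\{\Delta\ne0\}$, possibly
with empty fibers.
\end{proposition}
\begin{proof}
Let $\Sigma$ be the sphere $\|y\|^2+z^2=R^2$ in $\RR^{m+1}$, and let $Z_t$ be
the zero set of $F(t,\cdot)$ on $\Sigma$. The critical values $e$ of
$F(t,\cdot)$ on $\Sigma$ are described by the Lagrange system
\[
\textstyle\sum_i y_i^2+z^2=R^2,\qquad \nabla_yF=\tau y,\qquad \tau z=0,\qquad F=e .
\]
By the B\'ezout inequality~\cite{Hei83}, its complex solution set has degree at
most $4(2d)^{m+1}$. By the algebraic Sard theorem, finitely many values $e$
occur for each $t\in\CC^k$. The Zariski closure of the projection to the
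$(t,e)$-space is therefore a proper subvariety. Its degree is at most
$4(2d)^{m+1}$, so some non-zero polynomial $H$ of at most this degree vanishes
on it~\cite{Hei83}. Taking the real or the imaginary part, we get a non-zero
real $H$ which vanishes at its real points. Write $H=e^aH_1$ with
$H_1(t,0)\not\equiv0$, and set $\Delta(t)=H_1(t,0)$.

Suppose $\Delta(t_0)\ne0$. There are a ball $U$ around $t_0$ and $e_0>0$ such
that $H_1$ has no zero on $U\times[0,e_0]$. For $t\in U$, the function
$F(t,\cdot)$ on $\Sigma$ then has no critical value in $(0,e_0]$. By
Ehresmann's theorem, the tube $T=\{F\le e_0\}\subset U\times\Sigma$ is a
trivial bundle over $U$. Moreover, each inclusion $Z_t\subset T_t$ is a
homotopy equivalence~\cite[Proposition 1.6]{Dur83}.

Let $T'$ be a connected component of $T$. Then $Z_t\cap T'_t$ is a component of
$Z_t$, and its homotopy type does not depend on $t\in U$. By
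Lemma~\ref{lem:point}, it is a point for all $t\in U$ or for none. In the first
case these points form the graph of a map $U\to\Sigma$. This graph is open and
closed in the zero set of $F$ on $U\times\Sigma$. The map is continuous, since
its graph is closed and $\Sigma$ is compact. The reflection $z\mapsto-z$
permutes the components of $T$, so on this graph $z$ vanishes everywhere or
nowhere.

The hemisphere $z>0$ projects homeomorphically onto the ball $\|y\|<R$. Thus,
over $U$, the set $J$ is the disjoint union of the projections of those graphs
on which $z>0$. Each of these projections is a sheet of $V$, and both claims
follow.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:count}]
Choose a bounded sheet in each component of $V^{[k]}$, and take $R$ so that all
these sheets lie in $B(0,R)$. Each of them meets the set $J$ of its splitting.
So each component of $V^{[k]}$ contains a component of one of the $\binom nk$
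sets $J$. A fiber $V_t$ has at most $(2d)^m$ isolated points~\cite{Mil64}. The
complement of a hypersurface of degree at most $D$ in $\RR^k$ has at most
$6(2D)^k$ components~\cite{War68}. Hence each $J$ has at most
$6\,(8(2d)^{m+1})^k(2d)^m=6\cdot8^k(2d)^{km+n}$ components.
\end{proof}

\section{Algorithm}\label{sec:algo}

\subsection{Subroutines}

We use four standard procedures. In their description, $\cP$ is a family of $s$
integer polynomials of degree at most $d\ge2$ in $p\ge1$ variables and, where
relevant, $\ell\ge1$ parameters. The costs are bit costs, up to a factor
polynomial in the size of the coefficients and the length of the formula.

\begin{itemize}
\item {\sf Sample}~\cite[Theorem 13.22]{BPR}. Without parameters, it returns in
time $(sd)^{O(p)}$ a point in each connected component of each realizable sign
condition of $\cP$, with the signs of $\cP$ there. The coordinates of each
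point are rational functions of one real algebraic number of degree $d^{O(p)}$.

\item {\sf QE}~\cite[Theorem 14.16]{BPR}. In time $(sd)^{O(\ell p)}$, it
eliminates one block of $p$ quantified variables from a formula in $\cP$.

\item {\sf BlockElim}~\cite[Section 14.1]{BPR}. In time $(sd)^{O(\ell p)}$, it
returns $(sd)^{O(p)}$ polynomials of degree $d^{O(p)}$ in the parameters. On
every connected semi-algebraic set where their signs are constant, the set of
sign vectors that $\cP$ realizes on $\RR^p$ is constant.

\item {\sf Project}~\cite[Theorem 5.16 and Section 11.1]{BPR}, the projection
step of cylindrical decomposition. In time $s^{O(1)}d^{O(p)}$, it returns
$(sd)^{O(1)}$ non-zero polynomials of degree at most $2d^2$ in the first $p-1$
variables. Over every connected semi-algebraic set where their signs are
constant, each member of $\cP$ either vanishes on the whole cylinder or has its
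real roots among continuous semi-algebraic functions $\xi_1<\xi_2<\cdots$. Each
$\xi_i$ is a root of a member of the second kind, and the signs of $\cP$ are
constant on the graphs and on the bands.
\end{itemize}

\subsection{General description}

Fix a chart and an index $i$. We have $(t,\theta,v)\in\Gamma_i$ if and only if
$r>0$, some $y\in Y(t,\eps,u,r)$ has $y_i=v$, and there are no two distinct
points $y,y'\in Y(t,\eps,u,2r)$. The last two conditions are an existential
formula and the negation of one. Their quantified variables are among
$(y,w,y',w')\in\RR^{4m}$. The three conditions involve only the family $\cP_i$
formed by
\begin{gather*}
P_j(t,y),\quad P_j(t,y')\quad(1\le j\le s),\qquad G(t,\eps,u,w),\quad
G(t,\eps,u,w'),\quad r,\quad y_i-v,\\
\|y-w\|^2-r^2,\quad\|y-w\|^2-4r^2,\quad\|y'-w'\|^2-4r^2,\quad\|y-y'\|^2 .
\end{gather*}
Two calls to {\sf QE} thus give a quantifier-free formula $\Psi_i$ for
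$\Gamma_i$. Moreover, membership in $\Gamma_i$ depends only on the set of sign
vectors that $\cP_i$ realizes on $\RR^{4m}$.

\begin{algorithm}[ht]
\KwData{A formula defining $S\subset\RR^n$, and an integer $0\le k<n$}
\KwResult{A finite subset of $S^{[k]}$ meeting each of its connected components}
\SetAlgoNoLine
List the zero patterns with {\sf Sample}$(P_1,\dots,P_s)$\\
\For{each chart}{
Compute $\Psi_1,\dots,\Psi_m$ with {\sf QE}\\
$\cQ_4\gets\bigcup_{i=1}^m\text{\sf BlockElim}(\cP_i)\subset\ZZ[t,\theta,v]$\\
\lFor{$j=4,3,2,1$}{$\cQ_{j-1}\gets\text{\sf Project}(\cQ_j)$}
\For{each $(t,\theta)$ in $\text{\sf Sample}(\cQ_0\cup\dots\cup\cQ_3)$ at which no member of $\cQ_0$ vanishes}{
\If{each formula $\Psi_i(t,\theta,v)$ has a solution $v=y_i$}{
output $(t,y_1,\dots,y_m)$
}
}
}
\caption{{\sf LocalDimensionSample}}
\label{algo:main}
\end{algorithm}

\begin{proposition}
Algorithm~\ref{algo:main} is correct.
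\end{proposition}
\begin{proof}
Start from the cells of level $0$ defined by $\cQ_0$, and cut the cylinders
successively by the roots of $\cQ_1,\dots,\cQ_4$. This is possible by the
specification of {\sf Project}. The signs of $\cQ_4$ are constant on each cell
of level $4$. By the specification of {\sf BlockElim}, each $\Gamma_i$ is a
union of such cells. So the decomposition is adapted.

We claim that the cells of level $j$ are the connected components of the
realizable sign conditions of $\cQ_0\cup\dots\cup\cQ_j$. Each cell is connected
and has constant signs. Conversely, by induction on $j$, a connected set with
constant signs lies over a single cell of level $j-1$. It either avoids all the
graphs over that cell or lies in their union. Being connected, it lies in one
band or in one graph. This proves the claim.

Hence {\sf Sample} returns a point in every cell of level $3$. The two tests
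keep exactly the points lying in good cells, and for these the output is
$(t,\phi(t,\theta))$. We conclude with Proposition~\ref{prop:main}.
\end{proof}

\section{Complexity analysis}\label{sec:cost}

We omit factors polynomial in $L$, and note that $n\le(k+1)m$. There are at
most $2^n$ splittings, $(sd)^{O(n)}$ zero patterns and $d^{O(m)}$ values of
$\lambda$. So there are $(sd)^{O(n)}$ charts, and they are listed within the
same bound. It remains to treat one chart.

\paragraph*{Elimination}
Each $\cP_i$ has $2s+8$ members of degree at most $4d+4$, in $4m$ variables and
$k+4$ parameters. The calls to {\sf QE} and {\sf BlockElim} therefore cost
$(sd)^{O((k+1)m)}$. The family $\cQ_4$ has $(sd)^{O(m)}$ members of degree
$d^{O(m)}$. Since {\sf Project} is applied only four times, bounds of the same
form hold for $\cQ_3,\dots,\cQ_0$. These families are computed in time
$(sd)^{O((k+1)m)}$.

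\paragraph*{Sampling}
We apply {\sf Sample} to $(sd)^{O(m)}$ polynomials of degree $d^{O(m)}$ in
$k+3$ variables. This costs $(sd)^{O((k+1)m)}$, which also bounds the number
and the size of the sample points. Let a sample point be expressed through the
algebraic number $\alpha$. Substituting it in $\Psi_i$ gives a problem in the
two variables $\alpha$ and $v$. Cylindrical decomposition of the plane solves
this problem in time polynomial in its size, and returns a defining polynomial
and an isolating interval for $v$. The coordinates of $t$ are converted in the
same way.

Only a bounded number of procedures are composed, so the dependence on the size
of the coefficients stays polynomial. The total cost is
$L^{O(1)}(sd)^{O((k+1)m)}$, which proves Theorem~\ref{thm:algo}.

\section{Lower bounds}\label{sec:lower}

\subsection{Cones}

Homogenization turns the emptiness of a set into the isolatedness of a point.
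This device is well known in hardness proofs; see for instance~\cite{BC09}. We
need it with parameters. Let $X$ be a closed semi-algebraic set with
$X=X^{[k]}$, let $E\subset X\times\RR^b$ be semi-algebraic, and let $\pi$ be
the projection to $X$. The \emph{cone} over $E$ is
\[
\widehat E=(X\times\{0\})\ \cup\ \{(x,z,zy)\mid(x,y)\in E,\ z\ne0\}
\ \subset\ X\times\RR^{1+b}.
\]

\begin{lemma}\label{lem:cone}
Suppose that $E$ is closed, that $y$ is bounded on $E$, and that $E$ has local
dimension at least $k$ everywhere. Then
$\widehat E^{[k]}=(X\setminus\pi(E))\times\{0\}$, and all other points of
$\widehat E$ have local dimension greater than $k$.
\end{lemma}
\begin{proof}
The open part $z\ne0$ of $\widehat E$ is semi-algebraically homeomorphic to
$E\times(\RR\setminus\{0\})$. Its local dimension is at least $k+1$ everywhere.
If $x\in\pi(E)$, then $(x,0)$ lies in the closure of this part, so the local
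dimension at $(x,0)$ is at least $k+1$ too. Finally, $\pi(E)$ is closed because
$y$ is bounded on $E$. So if $x\notin\pi(E)$, then $\widehat E$ coincides with
$X\times\{0\}$ near $(x,0)$.
\end{proof}

\subsection{Many components}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:count}]
Let $q=\lfloor d/4\rfloor\ge2k$, $X=\RR^k$ and $y=(y_1,\dots,y_{m-1})$. For
$1\le i\le k$, let $\chi_i$ be the polynomial of degree less than $q$ whose
value at $a\in\{1,\dots,q\}$ is $1$ if $a\equiv i\pmod k$, and $0$ otherwise.
Let $T_q$ be the Chebyshev polynomial of degree $q$. The linear form
$\ell(y)=\sum_j(q+1)^{-j}y_j$ is injective on the grid $\{1,\dots,q\}^{m-1}$,
with values in $(0,1)$. Put
\[
g(x,y)=\sum_{j=1}^{m-1}\prod_{a=1}^q(y_j-a)^2+
\Bigl(\sum_{i=1}^k\chi_i(y_1)\,T_q(x_i)-\ell(y)\Bigr)^2 .
\]
The polynomial $g(x,\cdot)$ has a real zero if and only if $T_q(x_i)=\ell(a)$
for some $i$ and some grid point $a$ with $a_1\equiv i\pmod k$. Each such
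equation has $q$ distinct real roots. So the set $W$ of these $x$ is a finite
union of hyperplanes, and at least $\lfloor q/k\rfloor q^{m-1}\ge q^m/(2k)$ of
them are orthogonal to each axis. Hence $\RR^k\setminus W$ has at least
$(q^m/(2k))^k$ components.

Pick a point in each of these components. At each picked point $x$ we have
$\min_yg(x,y)>0$. Let $\eps>0$ be a regular value of $g$ smaller than all these
minima, and let $E=\{g=\eps\}$. This is a closed manifold of dimension
$n-2\ge k$, on which $y$ is bounded. The set $\pi(E)$ contains $W$, by the
intermediate value theorem, and it avoids the picked points. So
$\RR^k\setminus\pi(E)$ has at least $(q^m/(2k))^k$ components.

Finally, $f(x,z,y)=z^{2q}(g(x,y/z)-\eps)$ is a polynomial of degree at most
$4q\le d$ in $n$ variables, and $f(x,0,y)=\sum_jy_j^{2q}$. Its real zero set is
therefore $\widehat E$, and Lemma~\ref{lem:cone} applies.
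\end{proof}

\subsection{Encoding satisfiability}

We prove Theorem~\ref{thm:hard}. Put
\[
q=\lfloor d/2\rfloor,\quad \mu=\Bigl\lfloor\frac{m-22}8\Bigr\rfloor\ge12,\quad
k'=\min\{k,\mu(q-1)\},\quad
\Lambda=\Bigl\lfloor\frac\mu2\log_2q\Bigr\rfloor,\quad\eta=2^{-\Lambda-2}.
\]
Since $k\le m\sqrt d$, both $k'(\Lambda-1)$ and $\mu^2(q-1)$ are
$\Omega(km\log d)$, with absolute constants. Since $k\le2mq$ and
$12m\le12(8\mu+29)\le2^{\mu-1}$, we also have
\begin{equation}\label{eq:range}
4(k+1)\le 12mq\le q^\mu .
\end{equation}

Let $\Phi$ be a 3-CNF formula with at most $\mu^2(q-1)$ clauses in the Boolean
variables $b_{ij}$, $1\le i\le k'$, $1\le j\le\Lambda$. For $c$ small enough,
this covers all formulas with at most $ckm\log_2d$ clauses. A clause may repeat
a literal. We may assume that $\Phi$ has at least one clause and no
tautological clause. We describe a clause by three triples
$(i_\nu,j_\nu,\sigma_\nu)$, $\nu=1,2,3$, so that it is violated exactly when
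$b_{i_\nu j_\nu}=\sigma_\nu$ for all $\nu$.

Let $X$ be the sphere $x_0^2+\dots+x_k^2=k+\frac13$. A point $x\in X$
\emph{encodes} the assignment $b_{ij}=\lfloor2^jx_i\rfloor\bmod2$. Thus
$b_{ij}=\sigma$ if and only if $x_i$ lies in one of the intervals
\begin{equation}\label{eq:interval}
\bigl[\,2^{-j}(2a+\sigma),\ 2^{-j}(2a+\sigma+1)\,\bigr),\qquad a\in\ZZ .
\end{equation}
By~\eqref{eq:range}, the integer $a$ then satisfies
$|a|\le2^{\Lambda-1}\sqrt{k+1}+1\le q^\mu/4+1\le q^\mu/2-1$.

\paragraph*{The equations}
A \emph{pointer} is a tuple of variables $(\alpha_1,\dots,\alpha_\mu,\gamma)$
subject to
\[
\alpha_l^2=\alpha_l\quad(1\le l\le\mu),\qquad\sum_l\alpha_l=1,\qquad
\prod_{r=1}^{q-1}(\gamma-r)=0 .
\]
It has $\mu(q-1)$ positions, which we number from $1$. By Lagrange
interpolation in $\gamma$, the indicator function of position $i$ is a
polynomial $\psi_i(\alpha,\gamma)$ of degree $q-1$.

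The \emph{clause selector} is a pointer together with a second vector $\alpha'$
obeying the same equations as $\alpha$. It has $\mu^2(q-1)$ positions, and
their indicators $\psi_i\alpha'_l$ have degree $q$. Assign a clause to each
position, so that every clause is used. Then any rational number depending on
the selected clause is the value of a polynomial of degree at most $q$ in the
selector. We call this a \emph{lookup}.

For each $\nu=1,2,3$ we introduce the following variables and equations.
\begin{enumerate}[(1)]
\item A pointer $(\alpha^\nu,\gamma^\nu)$. We force it to position $i_\nu$ by
equating $\sum_ll\,\alpha^\nu_l$ and $\gamma^\nu$ to lookups.
\item Variables $\rho_\nu$ and $\tau_\nu$, equated to the lookups
$2^{-j_\nu-1}$ and $\sigma_\nu$.
\item A variable $\xi_\nu$ with
$\xi_\nu=\sum_{i=1}^{k'}\psi_i(\alpha^\nu,\gamma^\nu)\,x_i$. Thus
$\xi_\nu=x_{i_\nu}$.
\item Digits $a_{\nu,0},\dots,a_{\nu,\mu-1}$, each restricted to
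$\{0,\dots,q-1\}$ by an equation of degree $q$. The expression
$a_\nu=\sum_lq^la_{\nu,l}-\lfloor q^\mu/2\rfloor$ takes every integer value of
absolute value at most $q^\mu/2-1$.
\item Variables $c_\nu$ and $w_\nu$ with
\[
c_\nu=\rho_\nu(4a_\nu+2\tau_\nu+1),\qquad
(\xi_\nu-c_\nu)^2+w_\nu^2=(\rho_\nu+\eta)^2 .
\]
\end{enumerate}
The last equation is solvable in $w_\nu$ exactly when $x_{i_\nu}$ is within
distance $\eta$ of the interval~\eqref{eq:interval} with
$(j,\sigma,a)=(j_\nu,\sigma_\nu,a_\nu)$.

So far we have $(2\mu+1)+3(2\mu+6)=8\mu+19$ new variables. We add a variable
$h$, and then further variables equated to $0$, to obtain a vector $y$ with
$m-2$ coordinates. For $x\in X$, every solution has $\|y\|^2-h^2<R^2$, where
$R$ is an integer of bit length polynomial in $n$ and $d$. We add the equation
$\|y\|^2=R^2$. Let $E\subset X\times\RR^{m-2}$ be the solution set of all these
equations. It is compact.

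\begin{lemma}\label{lem:sat}
\begin{enumerate}[(a)]
\item The set $E$ has local dimension $k$ everywhere.
\item If the assignment encoded by $x\in X$ violates $\Phi$, then
$x\in\pi(E)$.
\item Each assignment $b$ satisfying $\Phi$ is encoded by some
$x^b\in X\setminus\pi(E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Fix the position of the selector, the digits, and the signs of the $w_\nu$
and of $h$. The corresponding part of $E$ is the graph of a continuous map on
$X\cap(\RR\times Q)$, where
\[
Q=\{(x_1,\dots,x_k)\mid|x_{i_\nu}-c_\nu|\le\rho_\nu+\eta\text{ for }\nu=1,2,3\}.
\]
Suppose that this part is not empty. The set $Q$ is a product of intervals.
Their finite left endpoints lie in $2^{-\Lambda}\ZZ-\eta$, and their finite
right endpoints in $2^{-\Lambda}\ZZ+\eta$. These two sets are disjoint, so $Q$
has non-empty interior. The point of $Q$ nearest to the origin has dyadic
coordinates. Its squared norm is at most $k+\frac13$ and is dyadic, hence is
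less than $k+\frac13$. So $Q$ meets the closed ball of squared radius
$k+\frac13$ in a convex body of dimension $k$. The set $X\cap(\RR\times Q)$ is
the union of two continuous graphs over this body. Thus $E$ is a finite union
of compact sets of local dimension $k$ everywhere.

(b) Select a violated clause, and take for $a_\nu$ the integers given
by~\eqref{eq:interval}.

(c) Put $x_i^b=\sum_j2^{-j}b_{ij}+2^{-\Lambda-1}$ for $1\le i\le k'$, and
$x^b_i=0$ for $i>k'$. These numbers lie in $[0,1)$, so we can choose $x_0^b$
with $x^b\in X$. For $1\le i\le k'$, the distance from $x^b_i$ to
$2^{-\Lambda}\ZZ$ is $2\eta$. So $x_i^b$ is within distance $\eta$ of an
interval~\eqref{eq:interval} only if it lies in that interval. A point of $E$
over $x^b$ would therefore select a clause violated by $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Apart from the equation of $X$, make each equation of $E$ homogeneous in $y$ by
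means of a new variable $z$. Among these equations only (3) involves $x$, and
it has degree at most $q-1$ in $y$ and degree $1$ in $x$. So all the resulting
equations have total degree at most $q$. Let $f$ be the sum of their squares
and of the square of the equation of $X$, with denominators cleared. It has
degree at most $2q\le d$ in $(k+1)+1+(m-2)=n$ variables. Each equation has
polynomially many monomials, with coefficients of polynomial bit length. Hence
$f$ is computed in time polynomial in $n$ and $d$.

When $z=0$, the equation $\|y\|^2=R^2z^2$ forces $y=0$, and then all the
homogenized equations hold. So the real zero set of $f$ is $V=\widehat E$. By
Lemmas~\ref{lem:cone} and~\ref{lem:sat}, the set
$V^{[k]}=(X\setminus\pi(E))\times\{0\}$ is non-empty if and only if $\Phi$ is
satisfiable. This proves (ii).

For (i), take $\Phi=\bigwedge_{i\le k'}\neg b_{i\Lambda}$, which has
$2^{k'(\Lambda-1)}$ satisfying assignments. Let $b\ne b'$ be two of them. For
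some $i$, the integers $\lfloor2^\Lambda x^b_i\rfloor$ and
$\lfloor2^\Lambda x^{b'}_i\rfloor$ are even and distinct. Any path in $X$ from
$x^b$ to $x^{b'}$ thus contains a point at which $\lfloor2^\Lambda x_i\rfloor$
is odd. That point lies in $\pi(E)$ by Lemma~\ref{lem:sat}(b). So $V^{[k]}$ has
at least $2^{k'(\Lambda-1)}=d^{\Omega(km)}$ components.

For the last assertion, fix $d$, and let $k$ be fixed or equal to
$\lfloor n/2\rfloor$. Given a formula with $M$ clauses, take the least
admissible $n$ with $ck(n-k)\log_2d\ge M$. For large $M$ the left side is at
most $2M$. An algorithm running in time $L^{O(1)}d^{\,\delta k(n-k)}$ would
then decide satisfiability in time $M^{O(1)}2^{2\delta M/c}$. For
$\delta=c\gamma_0/4$, this contradicts ETH.
\end{proof}

In this construction $E$ is non-empty and has dimension $k$. So
$V=V^{[k]}\cup V^{[k+1]}$ with $V^{[k+1]}\ne\emptyset$, and $V$ is
equidimensional if and only if $\Phi$ is unsatisfiable. With $d=4$ and
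$k=\lfloor n/2\rfloor$, this gives the lower bound $2^{\Omega(n^2)}$ for
testing equidimensionality. Running Algorithm~\ref{algo:main} for all $k<n$
gives the matching upper bound.

\subsection{Several blocks of quantifiers}

The cone reads one bit of a real number by writing down the digits of an
integer. Each further quantifier block multiplies the length of the integers
that can be handled. As in~\cite{FR74,DH88,Wei88}, the point is to use the
formula of the next level only once.

\begin{proposition}\label{prop:blocks}
There is an absolute constant $c>0$ with the following property. Let
$\omega\ge2$, $k_1,\dots,k_\omega\ge2$ and $k_2\ge6$, and put
$\kappa=\prod_i(k_i-1)$ and $N=\sum_ik_i$. Let $s,d,M\ge1$ satisfy
\[
\max\{M,N^2\}\le cs\qquad\text{and}\qquad M\le c\,\kappa\log_2(sd).
\]
Then any 3-CNF formula with $M$ clauses can be turned, in time polynomial in
$s$, $d$ and $\kappa$, into a sentence which is true if and only if the formula
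is satisfiable. The sentence has blocks of sizes $k_1,\dots,k_\omega$ and at
most $s$ polynomials, of degree at most $d$.
\end{proposition}
\begin{proof}
Let $D$ be the largest power of $2$ with $D\le d\sqrt s$. Put
$h_2=\lfloor k_2/3\rfloor-1\ge k_2/9$, and $h_i=k_i-1$ for $i\ge3$. Define
$D_{\omega+1}=D$ and $D_i=D_{i+1}^{h_i}$ for $2\le i\le\omega$.

We build formulas $\Int_i(a_1,\dots,a_p)$ saying that every $a_\nu$ is an
integer in $[0,D_i-1]$. We need $p=3$ for $i=2$, and $p=1$ for $i\ge3$. Using
$ph_i$ new variables $e_{\nu l}$, with $0\le l<h_i$, let $\Int_i$ be
\[
\exists(e_{\nu l})\ \Bigl[\ \bigwedge_\nu a_\nu=\sum_lD_{i+1}^le_{\nu l}\ \wedge\
\bigwedge_{\nu,l}0\le e_{\nu l}\le D_{i+1}-1\ \wedge\ \Theta_i\Bigr],
\]
where $\Theta_i$ has to say that all the $e_{\nu l}$ are integers. For
$i=\omega$, we express $e_{\nu l}\in\{0,\dots,D-1\}$ as a disjunction of
$\lceil D/d\rceil$ equations of degree at most $d$. For $i<\omega$, we take
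\[
\Theta_i\ =\ \neg\,\exists a'\,\Bigl[\Int_{i+1}(a')\wedge
\bigvee_{\nu,l}0<e_{\nu l}-a'<1\Bigr].
\]
A number in $[0,D_{i+1}-1]$ fails to be an integer exactly when it exceeds an
integer of that interval by an amount in $(0,1)$. So the formulas are correct,
by descending induction on $i$.

Let $\Lambda=\log_2D_2=h_2\cdots h_\omega\log_2D$. For small $c$ we have
$s\ge16$, hence $D\ge(sd)^{1/4}$ and
$k_1\Lambda\ge\frac1{36}\kappa\log_2(sd)\ge3M$. We can therefore name the
Boolean variables $b_{ij}$, with $1\le i\le k_1$ and $1\le j\le\Lambda$.
Describe the clauses by triples as before, and consider the sentence
\[
\exists x\in[0,1)^{k_1}\ \neg\,\exists a_1a_2a_3\,\Bigl[\Int_2(a_1,a_2,a_3)\wedge
\bigvee_{\text{clauses}}\ \bigwedge_{\nu=1}^3\
0\le2^{j_\nu}x_{i_\nu}-2a_\nu-\sigma_\nu<1\Bigr].
\]
It says that for some $x$ the assignment $b_{ij}=\lfloor2^jx_i\rfloor\bmod2$
violates no clause. Every assignment arises from some $x$, so the sentence is
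true if and only if the formula is satisfiable.

In prenex form, the first block is $x$, and the second has $3+3h_2\le k_2$
variables. For $i\ge3$, the $i$-th block consists of one variable $a'$ and the
$h_i$ new variables of $\Int_i$. We pad the second block with unused variables.
The number of polynomials is at most $6M+O(N)+N(\sqrt s+1)$, which is at most
$s$ for small $c$. All coefficients have bit length $O((\kappa+d)\log(sd))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
Fix the block sizes, and let $M$ be large. Apply
Proposition~\ref{prop:blocks} either with $d=1$ and
$s=\lceil2^{M/(c\kappa)}\rceil$, or with $d=\lceil2^{M/(c\kappa)}\rceil$ and
$s=\lceil M/c\rceil=O(\log d)$. In both cases, the length of the sentence and
the time needed to write it are at most $2^{CM/\kappa}$, for an absolute
constant $C$. Suppose that $\kappa\ge1/\delta$ and that such sentences can be
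decided in time $O(L^{\delta\kappa})$. Then satisfiability can be decided in
time $O(2^{C\delta M})$. For $\delta=\gamma_0/C$, this contradicts ETH.
\end{proof}

\end{document}
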